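# A short proof of the weak Beilinson conjecture for strongly modular abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over a number field $K$ whose $L$-function is a product of $L$-functions of weight 2 newforms. Brunault proved the weak Beilinson conjecture for $L(A/K,n)$, $n\ge 2$, together with an equivariant refinement, when the newforms have no complex multiplication. We give a short proof of both statements, with no hypothesis on complex multiplication. The point is to regard $h^1(A)$ as a motive over $\mathbf Q$, where it is a direct sum of motives of newforms.

## 1. Introduction

Throughout, a *newform* is a normalized newform of weight 2 on some $\Gamma_1(N)$. Following Guitart and Quer [GQ], an abelian variety $A$ over a number field $K$ is *strongly modular* if $L(A/K,s)$ is a product of $L$-functions of newforms, up to finitely many Euler factors.

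**Known results.** Beilinson [Be] proved the weak form of his conjecture for modular curves at every integer $n\ge2$. Schappacher and Scholl [SS] supplied the integrality of his elements for $n=2$. Deninger [Den] treated Hecke characters of imaginary quadratic fields. Brunault treated base changes of elliptic curves over $\mathbf Q$ to abelian fields [Br1], and then proved the following.

> **Theorem** ([Br2, Theorem 1 and §4]). Suppose that $L(A/K,s)$ is a product of $L$-functions of newforms *without complex multiplication*. Then for every $n\ge 2$ the weak Beilinson conjecture holds for $L(A/K,n)$. It also holds equivariantly for $\operatorname{End}_K(A)\otimes\mathbf Q$.

The only earlier proof I know is that of [Br2], which works over $K$. It first shows that $K/\mathbf Q$ is abelian and that $A$ is isogenous to a product of $K$-factors of modular abelian varieties $A_f$. It then proves that every $K$-endomorphism of $A_f$ comes from the adelic Hecke algebra of $X_1(N)_K$. This step uses Ribet's theory of inner twists. Finally it transports Beilinson's theorem from $X_1(N)_K$ to $A$ by functoriality results in relative $K$-theory.

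**What is new.** We give a proof that uses none of these steps and applies to **every** strongly modular $A$, with or without complex multiplication. It is equivariant for any semisimple algebra of correspondences defined over $\mathbf Q$. The precise statement is Theorem 1 below.

We go down to $\mathbf Q$ and stay there. As a motive over $\mathbf Q$, $h^1(A)$ is $h^1$ of the Weil restriction of $A$. By Faltings's theorem it is therefore a sum of motives $h^1(A_f)$. Over $\mathbf Q$ the endomorphism algebra of $A_f$ is just its Hecke field. Endomorphisms of $A$ thus act only on the multiplicity spaces of this sum, and on those spaces Beilinson's regulator is a scalar.

Like [Br2], we take the theorems of Beilinson and Faltings as given. We need Beilinson's theorem only for $X_1(N)$ over $\mathbf Q$, and we use no result proved in [Br2]. Section 4 proves the conjecture in its formulation at $s=2-n$. Section 5 writes out the passage to $s=n$ through the functional equation, which is left implicit in [Br2].

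**Credit.** Weil restriction was used in this way for the Birch–Swinnerton-Dyer conjecture by Milne [Mi]. The isogeny in Lemma 2 is due to Guitart and Quer [GQ, §2], and we include its short proof. It also appears in [Br2], as a step in classifying $A$ over $K$. Our use of multiplicity spaces is a concrete form of the Morita invariance of the equivariant conjectures of Burns and Flach [BF].

## 2. The statement

Fix an integer $n\ge2$. Subscripts $\mathbf R$ and $\mathbf C$ denote extension of scalars from $\mathbf Q$. For each prime $\ell$ we identify $\overline{\mathbf Q}_\ell$ with $\mathbf C$. Motives are contravariant Chow motives with rational coefficients.

For a smooth projective $\mathbf Q$-scheme $Y$, not necessarily geometrically connected, put

$$U(Y)=H^1(Y(\mathbf C),\mathbf Q(n))^+,\qquad H(Y)=H^1(Y(\mathbf C),\mathbf Q(n-1))^+,$$

$$D(Y)=H^1_{\rm dR}(Y/\mathbf Q),\qquad V(Y)=H^1_{\text{ét}}(Y_{\overline{\mathbf Q}},\overline{\mathbf Q}_\ell),\qquad I(Y)=H^2_{\mathcal M/\mathbf Z}(Y,\mathbf Q(n)).$$

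Here $\mathbf Q(m)=(2\pi i)^m\mathbf Q$, and $+$ denotes invariants under complex conjugation acting on both the space and the coefficients. The group $I(Y)$ is Scholl's integral motivic cohomology [S2, §1]. The Betti–de Rham comparison gives

$$D(Y)_{\mathbf R}=U(Y)_{\mathbf R}\oplus H(Y)_{\mathbf R}.\tag{1}$$

The Deligne cohomology $H^2_{\mathcal D}(Y_{\mathbf R},\mathbf R(n))$ is $D(Y)_{\mathbf R}/U(Y)_{\mathbf R}=H(Y)_{\mathbf R}$. Beilinson's regulator is therefore a map

$$r:I(Y)\longrightarrow H(Y)_{\mathbf R}.$$

The five functors extend to additive functors on effective motives over $\mathbf Q$, and both (1) and $r$ are natural.

We regard an abelian variety $A/K$ as a $\mathbf Q$-scheme, and $M=h^1(A)$ as a motive over $\mathbf Q$. This changes nothing in Beilinson's conjecture:

- $A(\mathbf C)$ is the disjoint union of the $A_\tau(\mathbf C)$ over the embeddings $\tau$ of $K$.
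- De Rham and motivic cohomology are unchanged. So is the integral subspace: it is defined using regular proper models of alterations, and these are automatically $\mathcal O_K$-schemes.
- $V(A)$ is induced from $H^1_{\text{ét}}(A\times_K\overline K,\overline{\mathbf Q}_\ell)$, and induction preserves $L$-functions.

**Coefficients.** Let $R$ be a finite-dimensional semisimple $\mathbf Q$-algebra acting on $M$, with centre $Z$. Then $Z_{\mathbf C}=\prod_S\mathbf C$, where $S$ runs over the simple $R_{\mathbf C}$-modules up to isomorphism. For an $R_{\mathbf C}$-module $T$ put $T_S=\operatorname{Hom}_{R_{\mathbf C}}(S,T)$. The equivariant $L$-function and its dual are

$$L_R(s)=\bigl(L(V(M)_S,s)\bigr)_S,\qquad L_R^\vee(s)=\bigl(L((V(M)_S)^*(-1),s)\bigr)_S.$$

The Euler factor at $p$ is formed with the geometric Frobenius and a prime $\ell\ne p$.

Let $P,Q$ be finitely generated $R$-modules and $\varphi:P_{\mathbf R}\to Q_{\mathbf R}$ an $R_{\mathbf R}$-isomorphism. Then there is an $R$-isomorphism $j:Q\to P$, and we put

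$$\det{}_R(\varphi)=\bigl(\det(j\varphi\mid (P_{\mathbf C})_S)\bigr)_S\in Z_{\mathbf R}^\times/Z^\times.$$

This is the class of the reduced norm of $j\varphi$, and it does not depend on $j$. For $R=\mathbf Q$ it is the ordinary determinant in rational bases, and $L_R(s)=L_R^\vee(s)=L(A/K,s)$.

**Theorem 1.** *Let $A$ be a strongly modular abelian variety over a number field $K$, and let $n\ge2$. Let $R$ be a finite-dimensional semisimple $\mathbf Q$-algebra acting on the motive $M=h^1(A)$ over $\mathbf Q$. There is an $R$-submodule $W\subset I(M)$ with the following properties.*

**(a)** *The regulator induces an isomorphism $W_{\mathbf R}\to H(M)_{\mathbf R}$. Its determinant $\det_R$ is the class of the componentwise leading coefficient of $L_R^\vee(s)$ at $s=2-n$.*

**(b)** *The isomorphism $U(M)_{\mathbf R}\oplus W_{\mathbf R}\to D(M)_{\mathbf R}$, $(u,x)\mapsto u+r(x)$, has determinant $\det_R$ equal to the class of $L_R(n)$.*

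For $R=\mathbf Q$ this is the weak Beilinson conjecture for $L(A/K,n)$, in both of its usual forms. For $R=(\operatorname{End}_K(A)\otimes\mathbf Q)^{\rm op}$ it is the equivariant conjecture of [Br2, §1.3]. The equalities there are written in the relative group $K_0(R,\mathbf R)$. They are the images of (a) and (b) under the extended boundary map $\hat\delta$, because $[P,\varphi,Q]=[P,j\varphi,P]=\hat\delta(\det_R\varphi)$ by the definition of $\hat\delta$.

## 3. Four classical results

**(A) Motives of abelian varieties** ([DM], [S1, §§3–5]). Over a field $k$ of characteristic zero, $B\mapsto h^1(B)$ is an additive, fully faithful, contravariant functor from abelian varieties up to isogeny to motives over $k$. It commutes with extension of $k$. A smooth projective geometrically connected curve has the same $h^1$ as its Jacobian.

**(B) Faltings's theorem** [Fa]. For abelian varieties $B,C$ over $\mathbf Q$, the Galois representation $V(B)$ is semisimple, and
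$$\operatorname{Hom}_{\mathbf Q}(C,B)\otimes\overline{\mathbf Q}_\ell=\operatorname{Hom}_{\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)}(V(B),V(C)).$$

**(C) Modular abelian varieties** (Eichler–Shimura; see [DS, §§6.6, 9.5], [Ri, §4], and [Ca] for the bad Euler factors). Let $f$ be a newform of level $N$ with coefficient field $E_f$. Let $X=X_1(N)$ be the model over $\mathbf Q$ classifying elliptic curves with a point of order $N$, uniformized by $z\mapsto(\mathbf C/(\mathbf Zz+\mathbf Z),1/N)$.

The Jacobian of $X$ has a $\mathbf Q$-simple quotient $A_f$ of dimension $[E_f:\mathbf Q]$. Its endomorphism algebra over $\mathbf Q$ is $E_f$, acting by Hecke operators. Thus $M_f=h^1(A_f)$ is a direct summand of $h^1(X)$, with $\operatorname{End}(M_f)=E_f$. The spaces $U(M_f)$, $H(M_f)$, $D(M_f)$ have dimensions $1,1,2$ over $E_f$.

Let $\sigma:E_f\to\mathbf C$ be an embedding and $g=f^\sigma$. The $\sigma$-part of $H^1(A_f(\mathbf C),\mathbf C)$ is the $g$-eigenspace of the Hecke operators in $H^1(X(\mathbf C),\mathbf C)$. The $\sigma$-part $V_g$ of $V(M_f)$ satisfies
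$$L(V_g,s)=L(g,s),\qquad V_g^*(-1)\cong V_{\bar g},$$
where $\bar g$ is the newform with complex conjugate coefficients.

**(D) Beilinson's theorem** [Be, Theorem 1.3]. Let $X=X_1(N)$. The space $H(X)_{\mathbf C}$ is the direct sum of the eigenspaces of the $T_p$ with $p\nmid N$. These are indexed by the newforms $g$ of level dividing $N$. Each $L(\bar g,s)$ has a simple zero at $s=2-n$. Let $\lambda$ be the operator acting on the $g$-eigenspace by $L'(\bar g,2-n)$. Then
$$\lambda\cdot H(X)\subset r(I(X)).$$
For $n=2$ the integrality of Beilinson's elements is [SS, Theorem 1.1.2(iii)]. For $n\ge3$ it is automatic, by the localization sequence.

Statements of (D) in the literature differ by the relabelling $g\leftrightarrow\bar g$, according to the model of the curve and the convention for the Hecke action. Our labelling is fixed by (C): the eigenspace labelled $g$ is the one whose $L$-function is a power of $L(g,s)$.

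## 4. Proof of Theorem 1(a)

**Lemma 2.** *As a motive over $\mathbf Q$, $M\cong\bigoplus_f M_f^{\oplus m_f}$, where $f$ runs over a finite set of newforms with pairwise non-isogenous $A_f$.*

*Proof.* Let $B=\operatorname{Res}_{K/\mathbf Q}A$, so that $B_{\overline{\mathbf Q}}=\prod_\tau A_\tau$. The graph of the universal homomorphism $B_K\to A$ is a cycle on $A\times_K B_K=A\times_{\mathbf Q}B$. It induces a morphism $M\to h^1(B)$ of motives over $\mathbf Q$. Over $\overline{\mathbf Q}$ this becomes
$$\sum_\tau \operatorname{pr}_\tau^*:\ \bigoplus_\tau h^1(A_\tau)\longrightarrow h^1\Bigl(\prod_\tau A_\tau\Bigr),$$
which is an isomorphism because $h^1$ is additive. Its inverse is unique, hence Galois invariant. Chow groups with rational coefficients satisfy Galois descent, so $M\cong h^1(B)$.

By hypothesis, $L(B,s)=L(A/K,s)$ agrees with a product $\prod_iL(f_i,s)$ outside finitely many primes. Comparing coefficients of $p^{-s}$ shows that $V(B)$ and $\bigoplus_iV_{f_i}$ have the same Frobenius traces for almost all $p$. Both are semisimple by (B), so they are isomorphic by Chebotarev's theorem.

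Let $C$ be a $\mathbf Q$-simple factor of $B$. Then $V(C)$ shares an irreducible summand with some $V(A_{f_i})$. By (B) there is a nonzero homomorphism $C\to A_{f_i}$, and it is an isogeny because both varieties are simple. So $B$ is isogenous to a product $\prod_f A_f^{m_f}$. Apply $h^1$. ∎

**One newform.** Put
$$\lambda_f=\bigl(L'(\overline{f^\sigma},2-n)\bigr)_\sigma\in(E_f)_{\mathbf R}^\times,$$
and choose an $E_f$-basis $h_f$ of $H(M_f)\subset H(X)$. By (D), the element $\lambda h_f=\lambda_fh_f$ is the regulator of a class in $I(X)$. Projecting that class to the summand $M_f$ gives
$$\xi_f\in I(M_f)\quad\text{with}\quad r(\xi_f)=\lambda_fh_f.\tag{2}$$

For $R=\mathbf Q$ this already proves (a). Take $W=\bigoplus_f(E_f\xi_f)^{\oplus m_f}$. The determinant of the regulator is $\prod_{f,\sigma}L'(\overline{f^\sigma},2-n)^{m_f}$, which is the leading coefficient of $L(A/K,s)$ at $2-n$. For general $R$ we make the same computation, keeping track of the multiplicity spaces.

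**General $R$.** Put $P_f=\operatorname{Hom}(M_f,M)$. This is a left $R$-module and a right $E_f$-vector space of dimension $m_f$, and the two actions commute. For every $\mathbf Q$-linear functor $F$ from effective motives to vector spaces, evaluation gives an $R$-linear map, natural in $F$:
$$\bigoplus_fP_f\otimes_{E_f}F(M_f)\xrightarrow{\ \sim\ }F(M).\tag{3}$$
It is an isomorphism by Lemma 2, since $\operatorname{End}(M_f)=E_f$ and $\operatorname{Hom}(M_f,M_{f'})=0$ for $f\ne f'$.

Using (3) for $F=I$, define the $R$-submodule
$$W=\bigoplus_fP_f\otimes\xi_f\ \subset\ I(M).$$
Put $P=\bigoplus_fP_f$. As $R_{\mathbf C}$-modules, $P_{\mathbf C}=\bigoplus_{f,\sigma}P_{f,\sigma}$ with $P_{f,\sigma}=P_f\otimes_{E_f,\sigma}\mathbf C$. Let
$$m(S,f,\sigma)=\dim_{\mathbf C}(P_{f,\sigma})_S.$$

The elements $\xi_f$ identify $W$ with $P$. By (3) for $F=H$, the elements $h_f$ identify $H(M)$ with $P$. Under these identifications, (2) and the naturality of $r$ show that the regulator acts on $P_{f,\sigma}$ as the nonzero scalar $L'(\overline{f^\sigma},2-n)$. It is therefore an isomorphism, with determinant
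$$\Bigl(\prod_{f,\sigma}L'(\overline{f^\sigma},2-n)^{m(S,f,\sigma)}\Bigr)_S.\tag{4}$$

On the other hand, (3) for $F=V$ gives $V(M)=\bigoplus_{f,\sigma}P_{f,\sigma}\otimes V_{f^\sigma}$ for every $\ell$. Here $R$ acts on the first factor and the Galois group on the second. By (C),
$$L_R(s)_S=\prod_{f,\sigma}L(f^\sigma,s)^{m(S,f,\sigma)},\qquad L_R^\vee(s)_S=\prod_{f,\sigma}L(\overline{f^\sigma},s)^{m(S,f,\sigma)}.\tag{5}$$
Each $L(\overline{f^\sigma},s)$ has a simple zero at $2-n$. So (4) is the leading coefficient of $L_R^\vee(s)$ there, which proves (a). ∎

## 5. Proof of Theorem 1(b)

We need to know that the functional equation of a single newform matches the determinant of its periods. This is a standard type of compatibility (compare [Del, §5]), and we prove it directly.

**Lemma 3.** *Let $f$ be a newform, $E=E_f$, and let $u$ be an $E$-basis of $U(M_f)$. There is an $E$-basis $\omega,\eta$ of $D(M_f)$ such that*
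$$u\wedge r(\xi_f)=\bigl(L(f^\sigma,n)\bigr)_\sigma\cdot\omega\wedge\eta\qquad\text{in }\textstyle\bigwedge^2_{E_{\mathbf R}}D(M_f)_{\mathbf R}.$$

*Proof.* Let $N$ be the level of $f$, and let $w$ be the involution $z\mapsto-1/(Nz)$ of $X(\mathbf C)$. Write $\omega_g=2\pi i\,g(z)\,dz$. We use three textbook properties of $w$ ([DS, Chapter 5], [DI, §§9, 12]).

1. The adjoint of a Hecke operator $T$ for the cup product is $w^*Tw^*$.
2. For a newform $g$ of level $N$, we have $w^*\omega_g=-\varepsilon(g)\omega_{\bar g}$ with $\varepsilon(g)\varepsilon(\bar g)=1$. The function $\Lambda(g,s)=N^{s/2}(2\pi)^{-s}\Gamma(s)L(g,s)$ satisfies $\Lambda(g,s)=\varepsilon(g)\Lambda(\bar g,2-s)$.
3. A holomorphic differential $\alpha$ on $X(\mathbf C)$ is defined over $\mathbf Q$ if and only if $w^*\alpha$ has a rational $q$-expansion. This is the $q$-expansion principle at the cusp $0=w(\infty)$, which is rational on our model.

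Put $\varepsilon=(\varepsilon(f^\sigma))_\sigma\in E_{\mathbf C}^\times$. The functional equation at $s=n$ reads
$$\bigl(L(f^\sigma,n)\bigr)_\sigma=\frac{(-1)^nN^{1-n}}{(n-1)!\,(n-2)!}\,(2\pi)^{2n-2}\,\varepsilon\,\lambda_f.\tag{6}$$

On $H^1(X(\mathbf C),\mathbf C)$ consider the nondegenerate alternating form
$$[x,y]=\frac1{2\pi i}\int_{X(\mathbf C)}w^*x\wedge y.$$
By property 1 the Hecke operators are self-adjoint for it. Distinct eigenspaces are therefore orthogonal, and the form is nondegenerate on each. Hence
$$\{x,y\}=([x_\sigma,y_\sigma])_\sigma\in E_{\mathbf C}$$
is a perfect alternating form on the free rank-two $E_{\mathbf C}$-module $D(M_f)_{\mathbf C}=H^1(A_f(\mathbf C),\mathbf C)$. For $e\in E$ we have $\operatorname{Tr}(e\{x,y\})=[ex,y]$. So $\{x,y\}$ lies in $E$ as soon as $[ex,y]\in\mathbf Q$ for all $e\in E$.

*Betti side.* The map $w^*$ preserves $H^1(X(\mathbf C),\mathbf Q)$. Thus $[eu,h_f]\in(2\pi i)^{2n-2}\mathbf Q$ for all $e\in E$. By (1), the pair $u,h_f$ is an $E_{\mathbf C}$-basis, so
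$$\{u,h_f\}\in(2\pi)^{2n-2}E^\times.$$

*De Rham side.* Let $\phi=\sum_\sigma\omega_{f^\sigma}$. For $e\in E$, the form $e\phi$ has the rational Fourier coefficients $\operatorname{Tr}_{E/\mathbf Q}(e\,a_m(f))$. By property 3, $w^*(e\phi)\in D(X)$. The set of conjugates of $f$ is stable under $g\mapsto\bar g$, so property 2 gives
$$\omega:=w^*\phi=-\varepsilon^{-1}\phi\ \in\ D(X)\cap D(M_f)_{\mathbf C}=D(M_f).$$
Complete $\omega$ to an $E$-basis $\omega,\eta$ of $D(M_f)$. The number $[e\phi,\eta]$ is the algebraic de Rham pairing of the rational classes $w^*(e\phi)$ and $\eta$, so it is rational. Hence $\{\phi,\eta\}\in E$, and
$$\{\omega,\eta\}\in\varepsilon^{-1}E^\times.$$

By (2) we have $u\wedge r(\xi_f)=c\,\omega\wedge\eta$, where
$$c=\lambda_f\,\frac{\{u,h_f\}}{\{\omega,\eta\}}\in(2\pi)^{2n-2}\varepsilon\lambda_f\,E^\times.$$
By (6), rescaling $\eta$ by an element of $E^\times$ makes $c=(L(f^\sigma,n))_\sigma$. ∎

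Now apply Lemma 3 to each $f$. Through (3), the pairs $(u,\xi_f)$ identify $U(M)\oplus W$ with $P^2$, and the pairs $(\omega,\eta)$ identify $D(M)$ with $P^2$. By naturality, the map in (b) acts on $P_{f,\sigma}^2$ by a $2\times2$ matrix of scalars. This matrix has determinant $L(f^\sigma,n)$ by Lemma 3. The determinant $\det_R$ of the map is therefore
$$\Bigl(\prod_{f,\sigma}L(f^\sigma,n)^{m(S,f,\sigma)}\Bigr)_S,$$
which equals $L_R(n)$ by (5). This completes the proof of Theorem 1. ∎

## 6. Complements

**Galois-equivariant versions.** Let $K/\mathbf Q$ be abelian. Up to finitely many Euler factors, $L(A_f/K,s)=\prod_{\sigma,\chi}L(f^\sigma\otimes\chi,s)$, where $\chi$ runs over the characters of $\operatorname{Gal}(K/\mathbf Q)$. So $(A_f)_K$ is strongly modular. The same is true of each of its $K$-factors $A$. Indeed $\operatorname{Res}_{K/\mathbf Q}A$ is a factor of $\operatorname{Res}_{K/\mathbf Q}(A_f)_K$, hence isogenous to a product of varieties $A_g$ by the proof of Lemma 2.

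Suppose that such an $A$ is the base change of an abelian variety over a subfield $K_0$, and put $G=\operatorname{Gal}(K/K_0)$. Then $G$ acts on the $\mathbf Q$-scheme $A$. The twisted group algebra $R=(\operatorname{End}_K(A)\otimes\mathbf Q)^{\rm op}\{G\}$ acts on $M$, and it is semisimple by Maschke's argument. Theorem 1 for this $R$ contains the two Galois-equivariant theorems of [Br2, §4].

**Complex multiplication.** In the presence of complex multiplication, a strongly modular variety need not be defined over an abelian field. An example pointed out by Guitart [Br2, §2] is an elliptic curve with complex multiplication by $\mathbf Q(\sqrt{-23})$ over a non-Galois cubic field. The first step of the earlier proof thus fails in general. The proof above uses no property of $K$.
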